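\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\title{Z-critical and Hermite-Einstein metrics on rank 2 bundles over K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

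\begin{document}

\maketitle

\begin{abstract}
We show that a $Z$-positive, $Z$-critical metric on a rank~$2$ bundle over a compact K\"ahler surface is weakly Hermite-Einstein for a K\"ahler form built from its own curvature. This yields a short proof of the stability theorem of Keller and Scarpa for sub-bundles. The part of their theorem concerning saturated subsheaves is false as stated, and we give counterexamples on~$\PP^2$. Our argument proves that part with its sign condition reversed, which is optimal on projective surfaces.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a compact connected K\"ahler surface~$(X,\omega)$ and a holomorphic vector bundle~$E\to X$. A polynomial central charge~$Z$ in the sense of Bayer~\cite{Bayer}, with stability vector~$(\rho_0,\rho_1,\rho_2)$, assigns a complex number~$Z_X(G)$ to each coherent sheaf~$G$ on~$X$. When~$Z_X(E)$ is nonzero, with argument~$\vartheta_E$, Dervan, McCarthy, and Sektnan~\cite{DMS} attach to it the \emph{$Z$-critical equation}
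\begin{equation}\label{eq:Zcrit}
\Im\big(\e^{-\I\vartheta_E}\mathcal{Z}(h)\big)=0
\end{equation}
for a Hermitian metric~$h$ on~$E$, together with a subsolution condition, called \emph{$Z$-positivity} in~\cite{KS}. Both are recalled in Section~\ref{sec:equation}.

In the large volume limit, the solvability of~\eqref{eq:Zcrit} is related in~\cite{DMS} to the inequalities
\begin{equation}\label{eq:stab}
\Im\left(\frac{Z_X(S)}{Z_X(E)}\right)<0
\end{equation}
for~$S\subset E$. Away from this limit, the basic necessary condition is due to Keller and Scarpa. For an indecomposable rank~$2$ bundle with a $Z$-positive and $Z$-critical metric, \cite[Theorem~1.1]{KS} makes two assertions:
\begin{itemize}
\item[(A)] every line sub-bundle~$S\subset E$ satisfies~\eqref{eq:stab};
\item[(B)] if~$\Im(\rho_0/Z_X(E))>0$, every saturated rank~$1$ subsheaf~$S\subset E$ satisfies~\eqref{eq:stab}.
\end{itemize}
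The condition in~(B) is written there in terms of~$Z_{\{x\}}(E_x)=2\rho_0$, and the conclusion of~(B) is called \emph{$Z$-stability}. This theorem builds on Pingali's work on the vector bundle Monge-Amp\`ere equation~\cite{Pingali}, and Takahashi had proved the analogue of~(A) for the J-equation~\cite[Theorem~1.2]{Takahashi}. It is restated for general polynomial curvature equations in~\cite{DNST}. More recently, Collins and Zhang~\cite{CZ} used a different notion of stability to characterise the solvability of the deformed Hermitian Yang-Mills (dHYM) equation on certain equivariant bundles.

Our main result is a single inequality that contains all of~(A) and two corrected forms of~(B). A saturated rank~$1$ subsheaf~$S\subset E$ is a line bundle whose inclusion in~$E$ has finitely many zeros. We write~$\ell(S)\geq0$ for their number, counted with multiplicity.

\begin{thm}\label{thm:main}
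Suppose that an indecomposable rank~$2$ bundle~$E$ over a compact K\"ahler surface carries a $Z$-positive and $Z$-critical metric. Then every saturated rank~$1$ subsheaf~$S\subset E$, with quotient~$Q=E/S$, satisfies
\begin{equation}\label{eq:main}
\Im\left(\frac{Z_X(S)}{Z_X(E)}\right)<\frac{\ell(S)}{2}\,\Im\left(\frac{\rho_0}{Z_X(E)}\right)<\Im\left(\frac{Z_X(Q^{\vee\vee})}{Z_X(E)}\right).
\end{equation}
In particular:
\begin{enumerate}
\item \eqref{eq:stab} holds whenever~$S$ is a sub-bundle;
\item if~$\Im(\rho_0/Z_X(E))\leq0$, then~\eqref{eq:stab} holds for all such~$S$, so~$E$ is $Z$-stable;
\item if~$\Im(\rho_0/Z_X(E))\geq0$, then~$\Im\big(Z_X(Q^{\vee\vee})/Z_X(E)\big)>0$ for all such~$Q$.
\end{enumerate}
\end{thm}

Part~2 keeps the conclusion of~(B) and reverses its hypothesis, while part~3 keeps the hypothesis and replaces the quotient by its double dual. We do not prove~(B) as stated, because it is false.

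\begin{thm}\label{thm:false}
If~$X$ is projective, every rank~$2$ bundle with~$\Im(\rho_0/Z_X(E))>0$ has a saturated rank~$1$ subsheaf~$S$ such that~$\Im(Z_X(S)/Z_X(E))>0$. This applies to~$T\PP^2$ with the dHYM charge, which satisfies all the hypotheses of~\textup{(B)}.
\end{thm}

Thus, over a projective surface, a bundle as in Theorem~\ref{thm:main} is $Z$-stable \emph{if and only if}~$\Im(\rho_0/Z_X(E))\leq0$.

The idea behind Theorem~\ref{thm:main} is that in rank~$2$ the quadratic term of the equation can be absorbed in a change of K\"ahler form. In terms of the curvature~$\F$ of~$h$, equation~\eqref{eq:Zcrit} reads~$\alpha\F^2+\beta\wedge\F+\gamma\,\id=0$. By the Cayley-Hamilton theorem, it forces~$\Omega\wedge\F$ to be a multiple of the identity, where
\begin{equation}\label{eq:Omega}
\Omega:=\alpha\Tr\F+\beta.
\end{equation}
The only role of $Z$-positivity is to make~$\Omega$ a K\"ahler form, and Theorem~\ref{thm:main} holds under the weaker hypothesis~$\Omega>0$. Bochner's formula then gives Mumford's slope inequality for~$[\Omega]$, and factoring a difference of two squares turns it into~\eqref{eq:main}.

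The earlier proofs work with the quadratic equation itself. The shortest we know, \cite[Lemma~3.1]{Pingali}, squares the Gauss-Codazzi matrix of a sub-bundle and eliminates the derivatives of the second fundamental form between the two diagonal entries. The proof in~\cite[\S3.1]{KS} also tests $Z$-positivity on the second fundamental form, estimates a quartic term, and distinguishes cases according to the sign of~$\alpha$. Both pass to subsheaves by resolving singularities, which is where the error in~(B) arises (Remark~\ref{rmk:blowup}). None of these steps is needed here, and sub-bundles and subsheaves are treated at once.

Several ingredients have precedents. The positivity of~$\Omega$ is shown in~\cite[Lemma~3.2]{KS}, following McCarthy~\cite{McCarthy}. The Cayley-Hamilton identity for~$\F$ is used in~\cite[Remark~3.3]{KS} to produce solutions that are not $Z$-positive, and the vanishing of the off-diagonal entries of~$\Omega\wedge\F$ is visible in Pingali's proof of his Chern class inequality~\cite[\S3.2]{Pingali}. The class~$[\Omega]$ and a computation equivalent to our Lemma~\ref{lemma:squares} occur in~\cite[Proposition~3.4]{KS}, where they are used in the opposite direction, to deduce Mumford stability from $Z$-stability. Lemma~\ref{lemma:slope} is a case of the theorem of Kobayashi and L\"ubke~\cite{Kobayashi,Lubke}, and we include Kobayashi's argument in full. An integrated Bochner formula is also used to prove the necessity of stability in~\cite{CZ}. What we add is the reading of the equation as a Hermite-Einstein condition for~$\Omega$, and the correction of~(B).

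Section~\ref{sec:equation} fixes the notation and derives the Hermite-Einstein condition. Theorem~\ref{thm:main} is proved in Section~\ref{sec:stability}. Section~\ref{sec:examples}, which is not needed for that proof, gives the examples and proves Theorem~\ref{thm:false}.

\section{The Z-critical and Hermite-Einstein equations}\label{sec:equation}

We follow the conventions of~\cite[\S2]{KS}. The charge is determined by~$\omega$, by nonzero complex numbers~$\rho_0,\rho_1,\rho_2$ with~$\Im(\rho_0/\rho_1)>0$ and~$\Im(\rho_1/\rho_2)>0$, and by a form~$u=1+u_1+u_2$, where~$u_j$ is a closed real $(j,j)$-form. Let~$\F$ be~$\frac{\I}{2\pi}$ times the curvature of the Chern connection of~$h$. Then
\begin{align*}
\mathcal{Z}(h)&=\left[(\rho_0+\rho_1\omega+\rho_2\omega^2)\wedge u\wedge\e^{\F}\right]^{(2,2)},\\
Z_X(G)&=\int_X(\rho_0+\rho_1\omega+\rho_2\omega^2)\wedge u\wedge\ch(G).
\end{align*}
Define a real constant~$\alpha$, a closed real $(1,1)$-form~$\beta$, and a real $(2,2)$-form~$\gamma$ by
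\[
\Im\left(\e^{-\I\vartheta_E}(\rho_0+\rho_1\omega+\rho_2\omega^2)\wedge u\right)=2\alpha+\beta+\gamma.
\]
The imaginary part in~\eqref{eq:Zcrit} is taken with respect to~$h$, for which~$\F$ is self-adjoint, so the $Z$-critical equation is
\begin{equation}\label{eq:quadratic}
\alpha\,\F^2+\beta\wedge\F+\gamma\,\id=0.
\end{equation}
As in~\cite{DNST}, it is convenient to set
\begin{equation}\label{eq:P}
P(G):=\Im\big(\e^{-\I\vartheta_E}Z_X(G)\big)=2\alpha\ch_2(G)+[\beta].c_1(G)+\rk(G)\int_X\gamma.
\end{equation}
With this notation we have~$P(E)=0$ and
\begin{equation}\label{eq:dictionary}
\Im\left(\frac{Z_X(G)}{Z_X(E)}\right)=\frac{P(G)}{|Z_X(E)|},\qquad
\frac12\Im\left(\frac{\rho_0}{Z_X(E)}\right)=\frac{\alpha}{|Z_X(E)|}.
\end{equation}

\subsection{The K\"ahler form of a Z-positive metric}

\begin{definition}[\cite{DMS,KS}]
Let~$R=2\alpha\F+\beta\,\id$. The metric~$h$ is \emph{$Z$-positive} if, at every~$x\in X$, every nonzero $\End(E_x)$-valued $(0,1)$-covector~$\xi$ satisfies
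\begin{equation}\label{eq:positive}
\I\Tr\big(\xi^*\wedge\xi\wedge R+\xi^*\wedge R\wedge\xi\big)>0.
\end{equation}
\end{definition}

\begin{lemma}\label{lemma:HE}
Let~$\rk(E)=2$ and~$\Omega=\alpha\Tr\F+\beta$. If~$h$ is $Z$-positive, then~$\Omega$ is a K\"ahler form. If~$h$ is $Z$-critical, then
\begin{equation}\label{eq:HE}
\Omega\wedge\F=(\alpha\det\F-\gamma)\,\id.
\end{equation}
\end{lemma}

\begin{proof}
The $(1,1)$-form~$\Omega=\frac12\Tr R$ is real and closed. Taking~$\xi=\bar\theta\otimes\id$ in~\eqref{eq:positive} gives~$\I\theta\wedge\bar\theta\wedge\Omega>0$ for every nonzero $(1,0)$-covector~$\theta$. On a surface, this says that~$\Omega>0$.

In a local frame~$\F$ is a~$2\times2$ matrix of $2$-forms. Its entries commute, so the Cayley-Hamilton identity~$\F^2=(\Tr\F)\wedge\F-(\det\F)\,\id$ holds. Substituting it in~\eqref{eq:quadratic} gives~\eqref{eq:HE}.
\end{proof}

\section{Z-stability and Mumford stability}\label{sec:stability}

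From now on~$E$ has rank~$2$. We first recall the standard description of a saturated rank~$1$ subsheaf~$S\subset E$, see~\cite[Chapter~2]{Friedman}. Since~$\OO_x$ is factorial, the stalk~$S_x\subset\OO_x^{\oplus2}$ is generated by a pair~$(f,g)$ without common factor. So~$S$ is a line bundle, and the inclusion is a section~$s$ of~$E\otimes S^{-1}$ whose zero scheme~$Y$ is finite. Conversely, if~$S$ is any line bundle and~$s$ is such a section, the wedge product with~$s$ gives the exact Koszul sequence
\begin{equation}\label{eq:Koszul}
0\to S\to E\to M\otimes\mathcal{I}_Y\to0,\qquad M:=\det E\otimes S^{-1}.
\end{equation}
Hence~$S$ is saturated and~$(E/S)^{\vee\vee}=M$. The number of zeros of~$s$ is
\begin{equation}\label{eq:length}
\ell(S)=c_2(E\otimes S^{-1})=c_2(E)-c_1(S).c_1(M),
\end{equation}
and it vanishes exactly when~$S$ is a sub-bundle. We denote by
\[
\delta(S):=[\Omega].\left(\tfrac12c_1(E)-c_1(S)\right)
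\]
the difference of the slopes of~$E$ and~$S$ with respect to~$[\Omega]=\alpha\,c_1(E)+[\beta]$.

\begin{lemma}\label{lemma:squares}
We have~$P(S)=\alpha\,\ell(S)-\delta(S)$ and~$P(M)=\alpha\,\ell(S)+\delta(S)$.
\end{lemma}

\begin{proof}
Put~$a=c_1(S)$ and~$b=c_1(M)$, so that~$c_1(E)=a+b$. By~\eqref{eq:length} we have $2\ch_2(E)=a^2+b^2-2\ell(S)$. Then~\eqref{eq:P} gives
\begin{align*}
P(M)+P(S)&=P(E)+2\alpha\,\ell(S)=2\alpha\,\ell(S),\\
P(M)-P(S)&=\alpha(b^2-a^2)+[\beta].(b-a)=[\Omega].(b-a)=2\delta(S).\qedhere
\end{align*}
\end{proof}

\subsection{Consequences of the Hermite-Einstein condition}

\begin{lemma}\label{lemma:slope}
If~$\Omega$ is K\"ahler, $\Omega\wedge\F$ is pointwise a multiple of the identity, and~$E$ is indecomposable, then~$\delta(S)>0$.
\end{lemma}

\begin{proof}
Choose a Hermitian metric on the line bundle~$S$, and let~$D$ be the Chern connection of~$V=E\otimes S^{-1}$. Its normalised curvature is~$\F_V=\F-\F_S\,\id$, so~$\Omega\wedge\F_V=\nu\,\id$ for a real $(2,2)$-form~$\nu$. Taking the trace and integrating, we find~$\int_X\nu=\delta(S)$.

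Multiplying the metric of~$S$ by~$\e^{\varphi}$ adds~$\frac{\I}{2\pi}\partial\bar\partial\varphi\wedge\Omega$ to~$\nu$. By the solvability of Poisson's equation on~$(X,\Omega)$, every real $(2,2)$-form with integral zero arises in this way. So we may assume that~$\nu=\delta(S)\,\Omega^2/[\Omega]^2$.

As~$s$ is holomorphic, the components~$\sigma_1,\sigma_2$ of~$Ds$ in a local unitary frame of~$V$ are $(1,0)$-forms, and differentiating~$|s|^2$ twice gives Bochner's formula
\[
\I\partial\bar\partial|s|^2=\sum\nolimits_j\I\sigma_j\wedge\bar\sigma_j-2\pi\langle\F_Vs,s\rangle.
\]
We wedge it with the closed form~$\Omega$ and apply Stokes' theorem:
\begin{equation}\label{eq:Bochner}
2\pi\int_X|s|^2\,\nu=\int_X\sum\nolimits_j\I\sigma_j\wedge\bar\sigma_j\wedge\Omega.
\end{equation}
The left-hand side is a positive multiple of~$\delta(S)$, and the right-hand side is positive unless~$Ds=0$. If~$Ds=0$, then~$s$ vanishes nowhere and the orthogonal projection onto its span is parallel, hence holomorphic. This splits~$V$, and therefore~$E$, contrary to the hypothesis.
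\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lemma:HE} and~\ref{lemma:slope} give~$\delta(S)>0$. By Lemma~\ref{lemma:squares},
\[
P(S)<\alpha\,\ell(S)<P(M),
\]
which is~\eqref{eq:main} in view of~\eqref{eq:dictionary}. The middle term is zero in case~1, non-positive in case~2, and non-negative in case~3.
\end{proof}

\begin{rmk}
For assertion~(A) alone, Poisson's equation is not needed either. If~$S$ is a sub-bundle, give it the metric induced by~$h$. Then~$|s|=1$, and the left-hand side of~\eqref{eq:Bochner} is already~$2\pi\delta(S)$.
\end{rmk}

\section{Some examples, and destabilising saturated subsheaves}\label{sec:examples}

To disprove~(B) we need a bundle satisfying its hypotheses. We take the one in~\cite[Examples~4.1 and~4.2]{KS}, see also~\cite[\S4.1]{Pingali}, and check the hypotheses directly.

\begin{exm}\label{ex:FS}
Let~$E=T\PP^2$ with its Fubini-Study metric~$h$, let~$\omega\in H:=c_1(\OO(1))$ be the Fubini-Study form, and let~$u=1$. The bundle is indecomposable, because its total Chern class~$1+3H+3H^2$ is not a product of two real linear factors. The charges are
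\[
Z_X(E)=\tfrac32\rho_0+3\rho_1+2\rho_2,\qquad Z_X(\OO(m))=\tfrac{m^2}{2}\rho_0+m\rho_1+\rho_2.
\]
At any point, choose a coframe with~$\omega=\I\theta^1\wedge\bar\theta^1+\I\theta^2\wedge\bar\theta^2$. In the dual frame the curvature is~$\F=\omega\,\id+N$, where~$N_{jk}=\I\theta^j\wedge\bar\theta^k$. Since~$\omega\wedge N=-N^2=\frac12\omega^2\,\id$, we have
\[
\omega\wedge\F=\F^2=\tfrac32\omega^2\,\id.
\]
So~$\mathcal{Z}(h)=\frac12Z_X(E)\,\omega^2\,\id$, and~$h$ is $Z$-critical whenever~$Z_X(E)\neq0$.

Assume now that~$\alpha>0$, and write~$\beta=t\alpha\,\omega$ with~$t\in\mathbb{R}$, so that~$R=\alpha\big((2+t)\,\omega\,\id+2N\big)$. Let~$\xi=(a_{jk})\,\bar\theta^1+(b_{jk})\,\bar\theta^2$ and~$|\xi|^2=\sum(|a_{jk}|^2+|b_{jk}|^2)$. Expanding the trace, the left-hand side of~\eqref{eq:positive} is~$\alpha\,\omega^2$ times
\[
(2+t)|\xi|^2+|a_{12}|^2+|b_{21}|^2+q(a_{11},b_{12},a_{22})+q(b_{22},a_{21},b_{11}),
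\]
where~$q(x,y,z)=|y|^2+2|z|^2-2\Re\big(\bar y(x+z)\big)$. The Hermitian form~$q$ has eigenvalues~$1$ and~$1\pm\sqrt3$. Hence~$h$ is $Z$-positive if and only if
\begin{equation}\label{eq:threshold}
t>\sqrt3-3.
\end{equation}
\end{exm}

\begin{exm}\label{ex:dHYM}
In Example~\ref{ex:FS} take the dHYM charge, $\rho=(-\I,-1,\I/2)$. Then
\[
Z_X(E)=-3-\tfrac{\I}{2},\qquad|Z_X(E)|\,\alpha=\tfrac32,\qquad|Z_X(E)|\,\beta=-\tfrac12\omega.
\]
So~$\alpha>0$ and~$t=-\frac13$ satisfies~\eqref{eq:threshold}: all the hypotheses of~(B) hold.

Through the Euler sequence, the triple~$(x_0^2,x_1^2,x_2^2)$ defines a section of~$E\otimes\OO(1)$. It vanishes where it is proportional to~$(x_0,x_1,x_2)$, that is, at the seven points whose nonzero coordinates are all equal. By~\eqref{eq:Koszul} it defines a saturated subsheaf~$S\cong\OO(-1)$ of~$E$. As~$Z_X(S)=1$,
\[
\Im\left(\frac{Z_X(S)}{Z_X(E)}\right)=\Im\left(\frac{1}{-3-\I/2}\right)=\frac{2}{37}>0,
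\]
contradicting~(B). This agrees with Lemma~\ref{lemma:squares}, which gives~$|Z_X(E)|\,P(S)=\frac32\cdot7-10=\frac12$.
\end{exm}

The failure is not confined to subsheaves of negative degree.

\begin{exm}
In Example~\ref{ex:FS} take the stability vector~$\rho=(2+16\I,\,-10\I,\,-1+3\I)$. Now~$Z_X(E)=1$, $\alpha=8$, and~$t=-\frac54$, which satisfies~\eqref{eq:threshold} because~$\sqrt3<\frac74$. The hypotheses of~(B) hold again. The constant triple~$(1,0,0)$ defines a section of~$E\otimes\OO(-1)$ with a single zero, hence a saturated subsheaf~$S\cong\OO(1)$, and~$Z_X(S)/Z_X(E)=\I$.
\end{exm}

\subsection{Arbitrary projective surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Let~$L$ be an ample line bundle. For~$k\gg0$ the bundle~$E\otimes L^k$ is globally generated, so a general section is transverse to the zero section and has finitely many zeros. By~\eqref{eq:Koszul}, it embeds~$L^{-k}$ in~$E$ as a saturated subsheaf. The hypothesis says that~$\alpha>0$, so
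\[
P(L^{-k})=\alpha\,k^2c_1(L)^2-k\,[\beta].c_1(L)+\int_X\gamma
\]
is positive for large~$k$. The first claim follows from~\eqref{eq:dictionary}, and the second is Example~\ref{ex:dHYM}.
\end{proof}

\begin{rmk}\label{rmk:blowup}
In~\cite{KS} the passage from sub-bundles to subsheaves is taken from the proof of~\cite[Proposition~3.1]{Pingali}. There one chooses a sequence of blow-ups~$\pi$ such that the saturation~$\tilde S$ of~$\pi^*S$ in~$\pi^*E$ is a sub-bundle. The quotient~$\tilde S/\pi^*S$ is treated as a sheaf supported at points, which leads to~$\ch_2(S)\leq\ch_2(\tilde S)$. However, $\tilde S=\pi^*S\otimes\OO(C)$ for an effective exceptional \emph{divisor}~$C$. Since~$C$ is orthogonal to all classes pulled back from~$X$, we have~$0=c_2(\pi^*E\otimes\tilde S^{-1})=\ell(S)+C^2$, and so
\[
\ch_2(\tilde S)=\ch_2(S)+\tfrac12C^2=\ch_2(S)-\tfrac12\ell(S).
\]
The inequality therefore goes the other way, and the discrepancy is exactly the term~$\alpha\,\ell(S)$ in Lemma~\ref{lemma:squares}. The results for sub-bundles in~\cite{KS,Pingali,Takahashi} are not affected.
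\end{rmk}

\end{document}
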